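\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\Sph}{{{\mathbb S}^{n-1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\capp}{\operatorname{Cap}_p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}

\title[Moments of Riesz equilibrium measures]{Balls minimize moments of Riesz equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz capacity, equilibrium measure, maximum principle, Steiner star}
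\subjclass[2020]{Primary 31B15. Secondary 31A15, 35B50, 52A40}

\begin{document}

\begin{abstract}
Among compact sets in $\Rn$ of given Riesz $p$-capacity, the centered ball is shown to minimize every positive moment of equilibrium measure when $n-2<p<n$, as conjectured by Clark and Laugesen. The same is proved for $0 \leq p \leq n-4$, by finding the best constant in the generalized maximum principle. For $n-4<p<n-2$ the ball minimizes all moments above a threshold that is independent of the set. A by-product is the Fekete--Meijer conjecture on Steiner stars in $3$-space.
\end{abstract}

\maketitle

\section{\bf Introduction}

The charge on a conductor of given capacity cannot crowd too closely around a point, and moments of the equilibrium measure record how far away it must lie. Clark and Laugesen \cite{CL24} proved that among sets in $\Rn$ with given $p$-capacity, the centered ball has the smallest $q$-th moment if $p=n-2$ and $q>0$, or if $p=n-1$ and $0<q \leq 2$. They conjectured the same for all $n-2<p<n$ and $q>0$, and asked what happens when $p<n-2$. This paper proves their conjecture, obtains all moments for $p \leq n-4$, and obtains all high moments in the remaining range.

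Capacities, equilibrium measures and the kernel $k$ are defined in Section~\ref{sec:definitions}.

\subsection{Minimal moments of equilibrium measures}
Throughout, $K \subset \Rn$ is compact, $B \subset \Rn$ is the closed ball of radius $R$ centered at the origin,
\[
0 \leq p < n, \qquad \capp(K)=\capp(B)>0 ,
\]
and $\mu$ and $\nu$ are the $p$-equilibrium measures of $K$ and $B$, unless stated otherwise. To treat positive, negative and logarithmic moments together, we use the means
\[
M_q(\mu) = \Big( \int |x|^q \, d\mu \Big)^{\! 1/q} \quad (q \neq 0), \qquad M_0(\mu) = \exp \int \log |x| \, d\mu .
\]

\begin{theorem}[Moments are minimal for the ball when $n-2<p<n$] \label{th:upper}
Let $n \geq 1$ and $n-2<p<n$, with $p \geq 0$.

(i) For every $q \geq -p$,
\[
M_q(\mu) \geq M_q(\nu) .
\]
When $q>-p$, equality holds if and only if $K$ is the union of $B$ and a set of inner $p$-capacity zero. When $q=-p$, equality holds if and only if the origin is a regular point of $K$.

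(ii) If $-n<q<-p$ and the origin is a regular point of $K$, then $M_q(\mu) \leq M_q(\nu)$, with the same equality case as for $q>-p$.

(iii) More generally,
\[
\int F(k(|x|)) \, d\mu \geq \int F(k(|x|)) \, d\nu
\]
for every convex decreasing $F$ on the range of $k$, and for every convex $F$ if the origin is a regular point of $K$.
\end{theorem}

Part (i) with $q>0$ is \cite[Conjecture 1.4]{CL24}. In particular, the restriction $q \leq 2$ can be removed from the main result \cite[Theorem 1.2]{CL24}. Applying part (ii) to an off-center ball around the origin shows that the endpoint $q=-p$ cannot be lowered. The proof, in Section~\ref{sec:upper}, compares $K$ with all centered balls at once.

That proof depends on the maximum principle for Riesz potentials, which fails when $p<n-2$. Nonetheless, the conclusion survives.

\begin{theorem}[Moments are minimal for the ball when $p \leq n-4$] \label{th:lower}
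Let $n \geq 4$ and $0 \leq p \leq n-4$. For every $q \geq -p$,
\[
M_q(\mu) \geq M_q(\nu) = R .
\]
Equality holds if and only if $K \supset \partial B$ and $K \setminus B$ has inner $p$-capacity zero.
\end{theorem}

The reason is that one can determine exactly how badly the maximum principle fails. For real $N>\max(1,p+1)$, let
\begin{equation} \label{eq:CNp}
C_{N,p} = \left( \frac{\Gamma(\frac{N-p}{2}) \, \Gamma(N-1-\frac{p}{2})}{\Gamma(\frac{N}{2}) \, \Gamma(N-1-p)} \right)^{\! 1/p} ,
\end{equation}
extended to $p=0$ by continuity. When $0 \leq p<n-2$, the number $C_{n,p}$ is the $p$-capacity of the unit ball in $\Rn$. Note also that $C_{p+4,p}=(1+p/4)^{1/p}$.

\begin{theorem}[Sharp generalized maximum principle] \label{th:max}
Let $n \geq 2$, $p>-2$ and $N=\max(n,p+4)$. Given any compactly supported probability measure $\mu$ on $\Rn$, write
\[
d_\mu(x) = \Big( \int |x-y|^{-p} \, d\mu(y) \Big)^{\! -1/p} ,
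\]
meaning the geometric mean of $|x-y|$ if $p=0$. Then
\[
\inf_{\supp \mu} d_\mu \leq C_{N,p} \, \inf_{\Rn} d_\mu .
\]
When $p \leq n-4$ the constant is best possible, with equality for the uniform measure on a sphere.
\end{theorem}

For example, the potential of a positive measure for the kernel $|x|^{4-n}$, $n \geq 5$, never exceeds $n/4$ times its supremum on the support. The classical constant is $2^{n-4}$. The choice $p=-1$ answers a question in discrete geometry.

\begin{corollary}[Stars and Steiner stars] \label{co:stars}
If $n \geq 3$ and $P \subset \Rn$ is finite and nonempty, then
\[
\min_{x \in P} \sum_{y \in P} |x-y| \leq C_{n,-1} \min_{x \in \Rn} \sum_{y \in P} |x-y| .
\]
The constant, which is the mean distance between two points of the unit sphere, is best possible. In $3$ dimensions it equals $4/3$.
\end{corollary}

These three results are deduced in Section~\ref{sec:lower} from a weighted energy inequality proved in Section~\ref{sec:weighted}.

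For $p<n-2$, Clark and Laugesen observed that each set satisfies the moment inequality for sufficiently large $q$, and they asked after \cite[Proposition 1.5]{CL24} for a threshold that works for all sets. The next theorem supplies one.

\begin{theorem}[Uniform threshold when $p<n-2$] \label{th:threshold}
Let $n \geq 3$ and $0 \leq p<n-2$. A number $q_*$ depending only on $n$ and $p$ exists such that $M_q(\mu) \geq M_q(\nu)$ for every $K$ and every $q \geq q_*$. The equality case is as in Theorem~\ref{th:lower}.
\end{theorem}

Sections~\ref{sec:cylinder} and \ref{sec:threshold} contain the proof. It uses compactness and gives no value for $q_*$.

What we have not been able to decide is the case of low moments when $n-4<p<n-2$. There Theorem~\ref{th:max} yields only the nonsharp bound
\[
M_q(\mu) \geq (1+p/4)^{-1/p} \capp(K) , \qquad q \geq -p .
\]
For $n=3$ and $p=0$ it reads $M_q(\mu) \geq 2e^{-3/4} R > 0.944 R$. The following statement would close the gap.

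\begin{conjecture}[Sharp maximum principle for all $p<n-2$] \label{conj}
Theorem~\ref{th:max} holds with $N=n$ whenever $-2<p<n-2$.
\end{conjecture}

\subsection{Definitions of energy, capacity, and equilibrium measure} \label{sec:definitions}

We normalize the Riesz kernel so that the logarithmic case needs no separate notation:
\[
k(r) = \int_r^1 \varrho^{-p-1} \, d\varrho =
\begin{cases}
(r^{-p}-1)/p , & p \neq 0, \\
\log 1/r , & p=0 .
\end{cases}
\]
This function is strictly decreasing and satisfies
\begin{equation} \label{eq:scaling}
k(rs)=k(r)+r^{-p}k(s) .
\end{equation}
The \textbf{potential} and \textbf{energy} of a probability measure are
\[
U^\mu(x) = \int k(|x-y|) \, d\mu(y) , \qquad I(\mu) = \int U^\mu \, d\mu .
\]
Thus $U^\mu=k(d_\mu)$, and in particular $U^\mu(0)=k(M_{-p}(\mu))$.

For $0 \leq p<n$, let $E(K)$ be the infimum of $I$ over probability measures on $K$. The \textbf{$p$-capacity} is defined by $k(\capp(K))=E(K)$, which agrees with the definition in \cite{CL24}. If the capacity is positive then the infimum is attained by a unique measure, the \textbf{$p$-equilibrium measure}. A set has \emph{inner $p$-capacity zero} if all its compact subsets have capacity zero. For $p \geq n-2$, a point is \emph{regular} for $K$ if the equilibrium potential there equals $E(K)$.

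Normalized surface measure on $\Sph$ is denoted $\sigma$. The standard facts we need are listed in Appendix~\ref{sec:background}.

\subsection{Prior work on moments of equilibrium measure}

The closest work is \cite{CL24}, where the case $p=n-2$ is proved by Jensen's inequality and the case $p=n-1$ by a variant of Baernstein's $\star$-function method. Convex means of planar equilibrium measures were studied earlier by Baernstein, Laugesen and Pritsker \cite{BLP11}. The companion problem of comparing two capacities of the same set is treated in \cite{CL26,D26}.

The mechanism behind Theorem~\ref{th:upper} comes from external field theory. The Mhaskar--Saff functional \cite{MS85} of a set, namely its energy plus the integral of a field against its equilibrium measure, is minimal on the support of the weighted equilibrium measure. For Riesz versions see Brauchart, Dragnev and Saff \cite{BDS09} and Bilogliadov \cite{B16}. Whenever that support is a ball for the field $|x|^q$, the moment inequality follows, as happens for the Ullman distributions on the line \cite[\S IV.5]{ST97}. Superposing equilibrium measures of nested sets, as we do below, is also a known device \cite{BR99}. I have not seen these ideas applied to the conjecture in \cite{CL24}.

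For $p<n-3$, Chafa\"{\i}, Matzke, Saff, Vu and Womersley \cite[Theorem 1.2]{CMSVW} showed that a sphere minimizes energy in the field $|x|^q$, among all probability measures, precisely when $q$ is at least an explicit positive number. That number equals $2$ when $p=n-4$. Their theorem implies the moment inequality for such $q$, and so it gives an explicit threshold in Theorem~\ref{th:threshold} when $p<n-3$. It cannot reach smaller $q$, nor any $q$ when $n-3 \leq p<n-2$, because there the sphere is not the minimizer \cite[Theorems 1.1 and 1.2]{CMSVW}. Our proofs get past this obstruction by using that $U^\mu$ is constant $\mu$-a.e.

\subsection{Literature on the maximum principle and on stars}

Ugaheri's generalized maximum principle says for $p>0$ that a Riesz potential is at most $2^p$ times its supremum on the support \cite[Theorem 1.5]{L72}. Bounding capacitary potentials of higher order operators by means of weighted energy inequalities is an idea of Maz'ya \cite{M02}. The inequality in Section~\ref{sec:weighted} has a different weight and is asserted only for positive measures. Its proof follows the linear programming strategy of bounding a kernel below by a positive definite one \cite[Chapter 5]{BHS19}.

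Fekete and Meijer \cite{FM00} conjectured that the best constant in Corollary~\ref{co:stars} is $4/\pi$ in the plane and $4/3$ in $3$-space. Dumitrescu, T\'{o}th and Xu \cite{DTX09} proved the upper bounds $1.3631$ and $1.3833$, respectively, and the bound $4/3$ was announced for the plane by Jung \cite{J}. The planar constant $4/\pi$ is the case $n=2$, $p=-1$ of Conjecture~\ref{conj}, and is not proved here.

\section{\bf Proof of Theorem~\ref{th:upper}} \label{sec:upper}

Put $\theta=(n-p)/2 \in (0,1)$. Let $\nu_r$ be the equilibrium measure of the closed centered ball $B_r$ of radius $r$, and let
\[
g_r = E(B_r)-U^{\nu_r} \geq 0 .
\]

\subsection*{Step 1: the potential of a ball}
We recall why
\begin{equation} \label{eq:green}
g_r(x) = \int_r^{\max(r,|x|)} \varrho^{-p-1} (1-r^2/\varrho^2)^{\theta-1} \, d\varrho .
\end{equation}
By Appendix~\ref{sec:background}, $g_r$ is continuous and vanishes on $B_r$. Suppose $\varrho=|x|>s$. Expanding spherical means in powers of the Laplacian shows that the mean of $k(|x-y|)$ over $|y|=s$ has $\varrho$-derivative
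\[
-\varrho^{-p-1} \sum_{j=0}^\infty \frac{(1+p/2)_j \, (1-\theta)_j}{j! \, (n/2)_j} \Big( \frac{s}{\varrho} \Big)^{\! 2j} .
\]
The density of $\nu_r$ is proportional to $(r^2-|y|^2)^{-\theta}$, and so $\int |y|^{2j} \, d\nu_r = r^{2j} (n/2)_j/(1+p/2)_j$. Integrating the series against $\nu_r$ leaves the binomial series for $(1-r^2/\varrho^2)^{\theta-1}$, which proves \eqref{eq:green}.

\subsection*{Step 2: superposition}
Fix $\rho>0$ and define a positive measure on $(\rho,\infty)$ by
\[
d\omega_\rho(r) = \frac{2 \sin \pi \theta}{\pi} \, \frac{\rho^{2\theta} \, dr}{r (r^2-\rho^2)^\theta} .
\]
For $\varrho>\rho$, the substitution $b=r^{-2}$ gives
\[
\int_\rho^\varrho (1-r^2/\varrho^2)^{\theta-1} \, d\omega_\rho(r) = \frac{\sin \pi \theta}{\pi} \int_{\varrho^{-2}}^{\rho^{-2}} (b-\varrho^{-2})^{\theta-1} (\rho^{-2}-b)^{-\theta} \, db = 1 .
\]
Hence by \eqref{eq:green} and Tonelli's theorem,
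\begin{equation} \label{eq:superpose}
\int_\rho^\infty g_r(x) \, d\omega_\rho(r) = \big( k(\rho)-k(|x|) \big)_+ .
\end{equation}

\subsection*{Step 3: comparison with each ball}
Since $U^\mu \leq E(K)=E(B)$ everywhere,
\[
\int g_r \, d\mu = E(B_r) - \int U^\mu \, d\nu_r \geq E(B_r)-E(B) .
\]
The left side is also nonnegative. When $\mu$ is replaced by $\nu$, the first of these two bounds is an equality for $r \leq R$ and the second for $r \geq R$. Therefore $\int g_r \, d\mu \geq \int g_r \, d\nu$ for all $r>0$. Integrating against $\omega_\rho$, we find from \eqref{eq:superpose} that
\[
T(b) := \int \big( b-k(|x|) \big)_+ \, d(\mu-\nu) \geq 0
\]
for every $b$ in the range of $k$. The function $T$ is continuous.

\subsection*{Step 4: convex means}
The function $k(|x|)$ is integrable for both measures, and
\[
\delta := \int k(|x|) \, d(\nu-\mu) = E(K)-U^\mu(0) \geq 0 ,
\]
with equality exactly when the origin is regular. Choose $y_0$ in the range of $k$ with $k(|x|)>y_0$ on $K \cup B$. A convex function with right derivative $F'$ satisfies
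\[
F(y) = F(y_0)+F'(y_0)(y-y_0) + \int_{(y_0,\infty)} (y-b)_+ \, dF'(b) , \qquad y \geq y_0 .
\]
Because $\int (k(|x|)-b)_+ \, d(\mu-\nu) = T(b)-\delta$, we obtain
\begin{equation} \label{eq:convex}
\int F(k(|x|)) \, d\mu = \int F(k(|x|)) \, d\nu - F'(\infty) \, \delta + \int_{(y_0,\infty)} T \, dF'
\end{equation}
whenever $F$ is decreasing. If $\delta=0$ then \eqref{eq:convex} holds for every convex $F$ with the middle term omitted, both sides possibly being $+\infty$. Part (iii) follows.

\subsection*{Step 5: moments and equality}
Define $F_q$ by $F_q(k(r))=r^q/q$, or by $F_0(k(r))=\log r$ when $q=0$. Then $F_q'(k(r))=-r^{q+p}$. So $F_q$ is strictly convex and decreasing if $q>-p$, while $-F_q$ is strictly convex if $q<-p$. Part (iii) now gives the inequalities in (i) and (ii) for $q \neq -p$. The case $q=-p$, with its equality statement, is the assertion $\delta \geq 0$.

Suppose equality holds for some $q>-n$ with $q \neq -p$. The corresponding moment of $\nu$ is finite, and so \eqref{eq:convex} and strict convexity force $T=0$ on $(y_0,\infty)$. The equation $T(k(R))=0$ says that $\mu$ is supported in $B$. Lemma~\ref{le:equality} now gives the stated description of $K$, and also the converse. \qed

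\section{\bf A weighted energy inequality} \label{sec:weighted}

The potential at the origin is controlled by a suitable average of the potential over the support.

\begin{proposition}[Weighted energy] \label{pr:weighted}
Let $n \geq 2$ and $p>-2$, and let $N \geq \max(n,p+4)$ be real. If $\mu$ is any probability measure with compact support in $\Rn \setminus \{0\}$, then
\begin{equation} \label{eq:weighted}
\int U^\mu(x) \, |x|^{-p-2} \, d\mu(x) \geq k \big( C_{N,p} \, M_{-p}(\mu) \big) \int |x|^{-p-2} \, d\mu(x) .
\end{equation}
The inequality is strict unless $|x|$ is constant on $\supp \mu$.
\end{proposition}

In the proof we write
\[
a=p/2, \qquad c=a+1>0, \qquad d=N-p-3 \geq 1 ,
\]
so that $d+2c=N-1$. Let $\pi_N$ be the probability measure on $[-1,1]$ with density proportional to $(1-s^2)^{(N-3)/2}$. A beta integral shows that
\begin{equation} \label{eq:kappa}
\kappa := \int_{-1}^1 k(\sqrt{2-2s}) \, d\pi_N(s) = k(C_{N,p}) .
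\end{equation}

\subsection*{Step 1: passing to the cylinder}
Write $x=e^t \xi$ and $y=e^u \eta$ with $\xi,\eta \in \Sph$, and put
\begin{equation} \label{eq:z}
\tau=t-u, \qquad s=\xi \cdot \eta, \qquad z=2\cosh \tau-2s ,
\end{equation}
so that $|x-y|^2=e^{t+u}z$. Let $dm=|x|^{-p-1} \, d\mu$. By \eqref{eq:scaling}, the left side of \eqref{eq:weighted} minus the right side equals
\[
\iint \Big( k \Big( \frac{|x-y|}{|y|} \Big) - \kappa \Big) |x|^{-p-2} |y|^{-p} \, d\mu \, d\mu
= \iint \big( k(\sqrt{e^\tau z}) - \kappa \big) e^{-\tau} \, dm \, dm .
\]
Symmetrizing in $x$ and $y$ turns this expression into
\begin{equation} \label{eq:goal}
\frac12 \iint \big( W(\tau,s)-2\kappa \big) \cosh \tau \, dm \, dm ,
\qquad
W = \frac1a \Big( \frac{\cosh c\tau}{\cosh \tau} \, z^{-a} - 1 \Big) .
\end{equation}
When $a=0$ we mean the limit $W=\tau \tanh \tau - \log z$. The function $W$ is even in $\tau$, and $W(0,s)=2k(\sqrt{2-2s})$ has $\pi_N$-mean $2\kappa$.

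\subsection*{Step 2: $W$ is a supersolution of a heat equation}
Let
\[
\cL = (1-s^2) \partial_s^2 - (N-1) s \, \partial_s , \qquad T=\tanh \tau , \qquad \lambda=\max(c,1) ,
\]
and define $w(\tau)$ and the even function $\gamma(\tau)$ by
\[
w = \frac{\lambda T}{\sqrt{1+(\lambda^2-1)T^2}} , \qquad \gamma' = \frac{T}{d+2cwT} , \qquad \gamma(0)=0 .
\]

\begin{lemma} \label{le:super}
A positive continuous function $\e$ on $(0,\infty)$ exists such that
\[
\partial_\tau W - \gamma'(\tau) \cL W \geq \e(\tau) , \qquad \tau>0, \quad -1 \leq s \leq 1 .
\]
\end{lemma}

\begin{proof}
Put $v=2(\sinh \tau)/z$ and
\[
G = \frac{\cosh c\tau}{\cosh \tau} \, z^{-a}>0 , \qquad A = \frac{c \tanh c\tau - T}{c-1} ,
\]
with $A=T+\tau(1-T^2)$ when $c=1$. Then $\partial_\tau W = G(A-v)$. Using the identity $4(1-s^2)=-4\sinh^2 \tau+4z\cosh \tau-z^2$, we compute
\[
\cL W = G \Big( \frac{4c(1-s^2)}{z^2} - \frac{2(N-1)s}{z} \Big) = G \Big( -cv^2 - \frac{dv}{T} + c + d \Big) .
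\]
Since $1/\gamma'=d/T+2cw$, completing the square gives
\[
\frac{\partial_\tau W - \gamma' \cL W}{\gamma' G} = c(v-w)^2 + 2cw(A-w) + d \Big( \frac{A}{T}-1 \Big) - c(1-w^2) .
\]
As $d \geq 1$ and $0<w<1$, it is enough to show
\begin{equation} \label{eq:two}
A \geq w , \qquad \frac{A}{T}-1 > c(1-w^2) .
\end{equation}

If $c=1$ then $w=T$, and \eqref{eq:two} holds because $\tau>T$. Suppose $c \neq 1$ and let $\rho=\sqrt{1+(c^2-1)T^2}$. The difference $\sinh c\tau - c\sinh \tau$ has the sign of $c-1$. Applying the increasing map $x \mapsto x/\sqrt{1+x^2}$ to both terms, we see that $\tanh c\tau - cT/\rho$ has that sign too. Therefore
\[
\frac{A}{T}-1 = \frac{c}{c-1} \Big( \frac{\tanh c\tau}{T}-1 \Big) > \frac{c}{c-1} \Big( \frac{c}{\rho}-1 \Big) = \frac{c(c+1)(1-T^2)}{\rho(c+\rho)} .
\]
If $c<1$ then $w=T$ and $\rho \leq 1$, and both parts of \eqref{eq:two} follow. If $c>1$ then $w=cT/\rho$ and $\rho \geq 1$, so that the last expression is at least $c(1-T^2)/\rho^2=c(1-w^2)$. In this case also $A \geq \tanh c\tau \geq w$.
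\end{proof}

\subsection*{Step 3: positive definiteness}

\begin{lemma} \label{le:pd}
If $\Lambda \geq N-1$ then $e^{-\Lambda \gamma(\tau)} \cosh \tau$ is a positive definite function on $\R$.
\end{lemma}

\begin{proof}
For $X \geq 0$ let $\rho(X)=\sqrt{1+(\lambda^2-1)X}$ and $\beta(X)=\lambda X/\rho(X)$. Then $wT=\beta(T^2)$ and $1-\beta=(1-X)(\lambda+1/\rho)/(\lambda+\rho)$. Since the $\tau$-derivative of $T^2$ is $2T(1-T^2)$, integrating the identity
\[
(N-1)\gamma' - T = \frac{2cT \, (1-\beta(T^2))}{d+2c\beta(T^2)}
\]
gives $(N-1)\gamma = \log \cosh \tau + \Psi(T^2)$, where $\Psi(0)=0$ and
\[
\Psi' = \frac{c}{d+2c\beta} \cdot \frac{\lambda+1/\rho}{\lambda+\rho} .
\]
The functions $\rho'$ and $\beta'=\frac{\lambda}{2}(\rho^{-1}+\rho^{-3})$ are completely monotone, because $\lambda \geq 1$. Complete monotonicity is preserved by products, and by composition with a positive function whose derivative is completely monotone. Hence $\Psi'$ is completely monotone, and so is $e^{-b\Psi}$ for $b>0$.

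Take $b=\Lambda/(N-1) \geq 1$. By Bernstein's theorem, $e^{-\Lambda \gamma} \cosh \tau = (\sech \tau)^{b-1} e^{-b\Psi(T^2)}$ is a positive mixture of the functions
\[
(\sech \tau)^{b-1} e^{-rT^2} = e^{-r} \sum_{j=0}^\infty \frac{r^j}{j!} (\sech \tau)^{b-1+2j} , \qquad r \geq 0 .
\]
Every power $(\sech \tau)^\alpha$ with $\alpha \geq 0$ is positive definite, since for $\alpha>0$ its Fourier transform at frequency $\zeta$ is a positive multiple of $|\Gamma((\alpha+i\zeta)/2)|^2$.
\end{proof}

\subsection*{Step 4: a positive definite minorant}
All $s$-derivatives of $W(0,s)$ of order at least $1$ are positive on $[-1,1)$. Thus any Taylor polynomial $f$ at $s=0$ of odd degree satisfies $f \leq W(0,\cdot)$ on $[-1,1]$. Expand $f=\sum_l f_l P_l$ in the Gegenbauer polynomials $P_l$ orthogonal for $\pi_N$, with $P_l(1)=1$. These satisfy
\[
\cL P_l=-\Lambda_l P_l , \qquad \Lambda_l=l(l+N-2) .
\]
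The three-term recurrence shows that each power of $s$ has nonnegative Gegenbauer coefficients, and so $f_l \geq 0$ for $l \geq 1$. Further, $f_0 \to 2\kappa$ as the degree increases, by monotone convergence of the even part of the Taylor series.

Let $\delta(\tau)=\frac12 \int_0^{|\tau|} \min(1,\e)$. We claim
\begin{equation} \label{eq:minorant}
W(\tau,s) \geq \delta(\tau) + \sum_l f_l \, e^{-\Lambda_l \gamma(\tau)} P_l(s) .
\end{equation}
The difference $Y$ of the two sides is lower semicontinuous and is nonnegative at $\tau=0$. For $\tau>0$ it satisfies $\partial_\tau Y>\gamma' \cL Y$, by Lemma~\ref{le:super}. At a negative minimum of $Y$ on a rectangle $[0,\tau_1] \times [-1,1]$ we would have $\partial_\tau Y \leq 0$ and $\cL Y \geq 0$; this is true also at $s=\pm 1$, where $\cL=\mp(N-1)\partial_s$. The contradiction proves \eqref{eq:minorant} for $\tau \geq 0$, and both sides are even.

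Because $N \geq n$, each $P_l$ is a nonnegative combination of the Gegenbauer polynomials for $\Sph$ \cite[\S 7.1]{AAR99}. So $P_l(\xi \cdot \eta)$ is a positive definite kernel, by the addition theorem. For $l \geq 1$ we have $\Lambda_l \geq N-1$, and hence the product $e^{-\Lambda_l \gamma(\tau)} (\cosh \tau) P_l(s)$ is a positive definite kernel on $\R \times \Sph$, by Lemma~\ref{le:pd}. Integrating \eqref{eq:minorant} against the positive measure $\cosh \tau \, dm \, dm$ therefore gives
\[
\iint (W-f_0) \cosh \tau \, dm \, dm \geq \iint \delta(\tau) \cosh \tau \, dm \, dm .
\]
Letting $f_0 \to 2\kappa$, we conclude that \eqref{eq:goal} is nonnegative. Since $\delta(\tau)>0$ for $\tau \neq 0$, it is positive unless $t$ is constant on the support. Proposition~\ref{pr:weighted} is proved. \qed

\section{\bf Proof of Theorems~\ref{th:lower} and \ref{th:max} and Corollary~\ref{co:stars}} \label{sec:lower}

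\subsection*{Proof of Theorem~\ref{th:max}}
Let $\ell=\inf_{\supp \mu} d_\mu$, so that $U^\mu \leq k(\ell)$ on the support. By translation, it suffices to prove $\ell \leq C_{N,p} \, d_\mu(0)$. If $0 \notin \supp \mu$, then \eqref{eq:weighted} gives $k(\ell) \geq k(C_{N,p} \, d_\mu(0))$, as required. If $0 \in \supp \mu$ then $\ell \leq d_\mu(0)$, and it remains to note that $C_{N,p}>1$. That is clear from the explicit value when $N=p+4$, and is shown in Appendix~\ref{sec:background} when $N=n$.

For $\mu=\sigma$, we have $d_\mu=C_{n,p}$ on the sphere by \eqref{eq:kappa}, while $d_\mu(0)=1$. So equality occurs when $N=n$. \qed

\subsection*{Proof of Theorem~\ref{th:lower}}
The measure $\nu$ is uniform on $\partial B$, so that $M_q(\nu)=R$ and $\capp(K)=C_{n,p}R$. The inequality $U^\mu \leq E(K)$ on $\supp \mu$ says that $d_\mu \geq \capp(K)$ there. Theorem~\ref{th:max} and monotonicity of power means now give
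\[
M_q(\mu) \geq M_{-p}(\mu) = d_\mu(0) \geq \capp(K)/C_{n,p} = R , \qquad q \geq -p .
\]

Suppose equality holds. Then $d_\mu(0)=R<\capp(K)$, so the origin is not in the support. The right side of \eqref{eq:weighted} with $N=n$ is $E(K) \int |x|^{-p-2} \, d\mu$, and the left side is no larger. Hence $|x|$ is constant on $\supp \mu$ by Proposition~\ref{pr:weighted}, and the constant must be $R$. Lemma~\ref{le:equality} gives the description of $K$ and the converse. \qed

\subsection*{Proof of Corollary~\ref{co:stars}}
Apply Theorem~\ref{th:max} with $p=-1 \leq n-4$ to the uniform measure on $P$. For sharpness, let $P$ run through finite subsets of $\Sph$ whose uniform measures converge weakly to $\sigma$. The mean distance from $x$ to $P$ equals $1$ at $x=0$, and it converges to $C_{n,-1}$ uniformly for $x \in \Sph$. \qed

\section{\bf An energy estimate on the cylinder} \label{sec:cylinder}

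In this section and the next, $0 \leq p<n-2$ and
\[
\alpha=n-p>2 , \qquad \kappa=I(\sigma)=k(C_{n,p}) .
\]
Regard the cylinder $\R \times \Sph$ as a subset of $\R^{n+1}$, with points $X=(t,\xi)$ and $Y=(u,\eta)$. Potentials and energies on it are formed with the kernel $k(|X-Y|)$.

Spreading $\sigma$ out in the $t$-direction lowers its energy, and when $\alpha \leq 3$ it can do so by far more than the variance of $t$. The next proposition rules out such a loss for measures whose potential is nearly affine in $t$, with nonzero slope.

\begin{proposition} \label{pr:cylinder}
Let $m$ be a compactly supported probability measure of finite energy on $\R \times \Sph$. Suppose $U^m=b_0+bt+f$ holds $m$-a.e., where $b_0$ and $b \geq b_*>0$ are constants and
\[
\int (t^2+|f|) \, dm \leq \cV .
\]
Then $I(m) \geq \kappa - C\cV$, where $C$ depends only on $n,p,b_*$.
\end{proposition}

Constants $C$ in the proof depend only on these three parameters.

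\subsection*{Step 1: decomposing the kernel}
We use a decomposition by length scale, in the manner of Fefferman and de la Llave \cite{FL86}. Choose a nonzero, nonnegative, radially decreasing $\psi \in C^\infty(\R^{n+1})$ supported in $|X| \leq 1/2$. Then $\chi=\psi*\psi$ is radially decreasing and vanishes for $|X| \geq 1$. After multiplying $\psi$ by a constant, we have
\[
k(|X|) = \int_0^\infty \big( \chi(X/\varrho)-\chi(X_1/\varrho) \big) \varrho^{-p-1} \, d\varrho , \qquad |X_1|=1 ,
\]
as one sees by differentiating with respect to $|X|$. Put $r_j=2^{1-j}$. Let $H_0$ be the part of this integral over $\varrho>1$, and for $j \geq 1$ let $H_j$ be the part over $r_j/2<\varrho<r_j$.

All $H_j$ are smooth and radially decreasing, and $H_0$ has bounded second derivatives. For $j \geq 1$, the kernel $H_j(X)=r_j^{-p}H_1(X/r_j)$ is nonnegative, positive definite and supported in $|X| \leq r_j$. The numbers
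\[
v_j = \int H_j(0,\xi-\eta) \, d\sigma(\eta)
\]
satisfy $\sum_{j \geq 0} v_j=\kappa$, and $0 \leq v_j \leq Cr_j^{\alpha-1}$ for $j \geq 1$.

\subsection*{Step 2: approximating $m$ by a graph at each scale}
For $j \geq 1$, take a maximal $r_j$-separated set of points $\eta_\omega \in \Sph$, and a corresponding Borel partition of the sphere into cells $\omega$ with $|\eta-\eta_\omega| \leq r_j$ on $\omega$. The caps $\omega^*=\{ \xi \in \Sph : |\xi-\eta_\omega| \leq 2r_j \}$ have bounded overlap. Define
\[
\beta_j = \sum_\omega \min_{|u| \leq 1} \int_{\R \times \omega^*} \min \Big( 1, \frac{(t-u)^2}{r_j^2} \Big) \, dm ,
\]
and let $u_\omega$ attain the minimum for the cell $\omega$. Testing with $u=0$ shows
\begin{equation} \label{eq:trivial}
\beta_j \leq C \min(1,\cV/r_j^2) .
\end{equation}
Let $\sigma_j$ be the image of $\sigma$ under the map sending $\eta \in \omega$ to $(u_\omega,\eta)$, and let $\sigma_0$ be its image under $\eta \mapsto (0,\eta)$. For $j \geq 0$ put
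\begin{align*}
\ell_j & = v_j-H_j*\sigma_j , & L_j & = \int \ell_j \, dm , \\
S_j & = H_j*(m-\sigma_j) , & D_j & = \int S_j \, d(m-\sigma_j) ,
\end{align*}
and write $L=\sum L_j$ and $D=\sum D_j$.

Monotonicity of $H_j$ gives $\ell_j \geq 0$ on the cylinder. For $j \geq 1$, evenness and smoothness give
\[
H_j(0,\xi-\eta)-H_j(\tau,\xi-\eta) \leq Cr_j^{-p} \min(1,\tau^2/r_j^2) ,
\]
and the left side vanishes for $\eta \in \omega$ unless $\xi \in \omega^*$. Since $\sigma(\omega) \leq Cr_j^{n-1}$, we get
\begin{equation} \label{eq:Lj}
L_j \leq Cr_j^{\alpha-1} \beta_j \quad (j \geq 1), \qquad \text{and similarly} \quad L_0 \leq C\cV .
\end{equation}
In particular, $L$ is finite. Expanding $D_j$ and using that $H_j*\sigma_j \leq v_j$, we find $D_j \leq \int H_j*m \, dm - v_j+2L_j$. Summing yields
\begin{equation} \label{eq:D}
D \leq I(m)-\kappa+2L .
\end{equation}

Next, write $\psi_\varrho=\psi(\cdot/\varrho)$. Since $m-\sigma_j$ has total mass zero,
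\[
S_j = \int \psi_\varrho*\psi_\varrho*(m-\sigma_j) \, \frac{d\varrho}{\varrho^{p+n+2}} , \qquad
D_j = \int \| \psi_\varrho*(m-\sigma_j) \|_{L^2}^2 \, \frac{d\varrho}{\varrho^{p+n+2}} ,
\]
where $\varrho$ runs over the range defining $H_j$. Thus $D_j \geq 0$ is the total mass of the measure $\varpi_j$ on $\R^{n+1}$ with density $\int |\psi_\varrho*(m-\sigma_j)|^2 \varrho^{-p-n-2} \, d\varrho$. By Cauchy--Schwarz, $|\nabla S_0|^2 \leq CD_0$ and
\begin{equation} \label{eq:local}
|S_j(X)|^2 + r_j^2 |\nabla S_j(X)|^2 \leq Cr_j^{-p} \, \varpi_j \{ Y : |Y-X| \leq r_j \} , \qquad j \geq 1 .
\end{equation}

\subsection*{Step 3: $m$ is close to a graph}

\begin{lemma} \label{le:spread}
$\beta_J \leq Cr_J^{-\alpha/2}(D+L+\cV)$ for every $J \geq 1$.
\end{lemma}

\begin{proof}
Write $r=r_J$, and let
\[
S'=\sum_{j \leq J} S_j , \qquad S''=\sum_{j>J} S_j , \qquad \Phi(X)=t+\frac{b_0-\kappa-S'(X)}{b} .
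\]
Since $H_j*m=S_j+v_j-\ell_j$, the hypothesis on $U^m$ becomes
\begin{equation} \label{eq:Phi}
b\Phi = S''-\sum_j \ell_j-f \qquad \text{$m$-a.e.}
\end{equation}
We show that $m$ concentrates where $\Phi$ is small, and then that this region is nearly a graph.

\smallskip
\emph{Small scales.} The function $P=\sum_{j>J} H_j*m$ is nonnegative and $m$-integrable, with $0 \leq P-S'' \leq \sum_{j>J} v_j \leq Cr$. Let $\varphi=S''/(|S''|+r)$, so that $\varphi^2 P \leq C\varphi S''$. Cauchy--Schwarz for the positive definite kernels $H_j$, followed by the inequality $2\varphi(X)\varphi(Y) \leq \varphi(X)^2+\varphi(Y)^2$, gives
\[
\int \varphi S'' \, dm \leq D^{1/2} \Big( \int \varphi^2 P \, dm \Big)^{\! 1/2} \leq CD^{1/2} \Big( \int \varphi S'' \, dm \Big)^{\! 1/2} .
\]
Hence $\int \varphi S'' \, dm \leq CD$. Now $\min(1,(S''/r)^2) \leq 2\varphi S''/r$. For the other terms in \eqref{eq:Phi} we use $\min(1,x^2) \leq |x|$, and conclude
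\begin{equation} \label{eq:small}
\int \min(1,\Phi^2/r^2) \, dm \leq C(D+L+\cV)/r .
\end{equation}

\emph{Large scales.} For each cell $\omega$ at scale $r$, cut the column $[-1,1] \times \omega^*$ into boxes $Q=[ir,(i+1)r] \times \omega^*$. Let $g_Q$ be the supremum of $|\nabla S'|/b$ on the convex hull of $Q$. There are at most $Cr^{-n}$ boxes in all, and a ball of radius $r_j \geq r$ meets at most $C(r_j/r)^n$ of their hulls. Thus \eqref{eq:local} and Minkowski's inequality give
\begin{equation} \label{eq:gQ}
\sum_Q g_Q^2 \leq Cr^{-n} \Big( D_0^{1/2} + \sum_{j=1}^J r_j^{\alpha/2-1} D_j^{1/2} \Big)^{\! 2} \leq Cr^{-n} D ,
\end{equation}
where we used $\alpha>2$. In the same way, $\sum_Q \sup_Q |S_J|^2 \leq Cr^{-p}D$.

Fix a column and let $\Gamma$ be the sum of $g_Q^2$ over its boxes. Choose $u \in [-1,1]$ to minimize $|\Phi(u,\eta_\omega)|$. For $X=(t,\xi)$ in the column, Cauchy--Schwarz along the line $\xi=\eta_\omega$ gives
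\[
|t-u| \leq 2|\Phi(t,\eta_\omega)| + \big( |t-u| \, r\Gamma \big)^{1/2} ,
\]
and also $|\Phi(t,\eta_\omega)| \leq |\Phi(X)|+2r\sqrt{\Gamma}$. Therefore
\[
|t-u| \leq 4|\Phi(X)| + rw , \qquad \text{where } w=8\sqrt{\Gamma}+\Gamma .
\]
So either $|t-u| \leq 8|\Phi(X)|$ or $|t-u| \leq 2rw$. Give weight $\theta_Q=\min(1,4w^2)$ to the boxes of the column that meet the slab $|t-u| \leq 2rw$, and weight $0$ to the others. At most $4w+2$ boxes meet the slab, so the weights in the column add up to at most $C\Gamma$. By \eqref{eq:gQ},
\[
\sum_Q \theta_Q^2 \leq \sum_Q \theta_Q \leq Cr^{-n}D .
\]
Using these points $u$ as competitors in the definition of $\beta_J$, and noting that $m\{ |t|>1 \} \leq \cV$, we obtain
\begin{equation} \label{eq:betaJ}
\beta_J \leq C\cV + C\int \min(1,\Phi^2/r^2) \, dm + \sum_Q \theta_Q \, m(Q) .
\end{equation}

\emph{The mass of a box.} We have $H_J \geq r^{-p}/C$ on the centered ball of radius $r/C$, and boundedly many balls of that radius with centers in $Q$ cover $Q$. Hence
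\[
m(Q) \leq Cr^p \sup_Q H_J*m \leq Cr^p \sup_Q |S_J| + Cr^{n-1} .
\]
By Cauchy--Schwarz,
\[
\sum_Q \theta_Q \, m(Q) \leq Cr^p (r^{-n}D)^{1/2} (r^{-p}D)^{1/2} + Cr^{-1}D \leq Cr^{-\alpha/2}D .
\]
Substituting this estimate and \eqref{eq:small} into \eqref{eq:betaJ} proves the lemma.
\end{proof}

\subsection*{Step 4: summing over scales}
In \eqref{eq:Lj}, apply Lemma~\ref{le:spread} for $j>j_0$ and \eqref{eq:trivial} for $j \leq j_0$. The result is
\[
L \leq C \sum_{j>j_0} r_j^{\alpha/2-1} (D+L+\cV) + C(j_0) \cV .
\]
Since $\alpha>2$, we may fix $j_0$ so that the coefficient of $D+L+\cV$ is at most $1/3$. Then $2L \leq D+C\cV$, and \eqref{eq:D} gives $I(m) \geq \kappa-C\cV$. \qed

\section{\bf Proof of Theorem~\ref{th:threshold}} \label{sec:threshold}

By scaling, assume $R=1$. Then $\nu=\sigma$ and $E(K)=\kappa$. We first show that the logarithmic moment inequality can fail by at most a quadratic error.

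\begin{lemma} \label{le:quadratic}
If $\mu$ is supported in $\{ |x| \geq 1/2 \}$, then
\[
-\int \log |x| \, d\mu \leq C \int (\log |x|)^2 \, d\mu ,
\]
where $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
Use the coordinates \eqref{eq:z}. Let $\bar t=\int t \, d\mu$ and $\cV=\int t^2 \, d\mu$. We may assume $-\log 2 \leq \bar t<0$. Put
\[
a=p/2, \qquad h=C_{n,p}^{-p}=1+p\kappa , \qquad \zeta=\int e^{-at} \, d\mu ,
\]
so that $1 \leq e^{-a\bar t} \leq \zeta \leq 2^a$ by Jensen's inequality. Transfer the probability measure $e^{-at} \, d\mu/\zeta$ to the cylinder and call it $m$. Then
\begin{equation} \label{eq:secondmoment}
\int t^2 (1+e^{at}) \, dm \leq C\cV .
\end{equation}
The equation $U^\mu=\kappa$, valid $\mu$-a.e., becomes $\int z^{-a} \, dm(Y)=he^{at}/\zeta$ and
\begin{equation} \label{eq:cylpot}
\int k(\sqrt{z}) \, dm(Y) =
\begin{cases}
(he^{at}/\zeta-1)/p , & p>0 , \\
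\kappa+(t+\bar t)/2 , & p=0 .
\end{cases}
\end{equation}
The right side is an affine function of $t$ with slope $h/(2\zeta) \geq 2^{-1-a}h$, up to an error of at most $Ct^2(1+e^{at})$. Its $m$-integral is $\kappa+\bar t$ when $p=0$, and when $p>0$ it is
\[
\kappa+h(\zeta^{-2}-1)/p \leq \kappa+h(e^{p\bar t}-1)/p \leq \kappa+2^{-p}h \, \bar t .
\]

Now compare $k(\sqrt{z})$ with $k(|X-Y|)$. From $z=4\sinh^2(\tau/2)+|\xi-\eta|^2$ we get $1 \leq z/|X-Y|^2 \leq e^{\tau^2/12}$. Hence
\[
0 \leq k(|X-Y|)-k(\sqrt{z}) \leq \tfrac{1}{24} \tau^2 |X-Y|^{-p} \leq C(t^2+u^2)(1+z^{-a}) ,
\]
where the last step follows by treating $|\tau| \leq 1$ and $|\tau|>1$ separately. The integral of the right side against $dm \, dm$ is at most $C\cV$, by \eqref{eq:secondmoment} and the formula for $\int z^{-a} \, dm$.

Thus $m$ satisfies the hypotheses of Proposition~\ref{pr:cylinder} with $C\cV$ in place of $\cV$, and
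\[
\kappa-C\cV \leq I(m) \leq \kappa+2^{-p}h \, \bar t+C\cV .
\]
The lemma follows.
\end{proof}

By Lemma~\ref{le:equality}, it suffices to find $q_*$ such that $M_q(\mu) \leq 1$ with $q \geq q_*$ implies $\mu=\sigma$. Suppose no such number exists. Then there are exponents $q_i \to \infty$ and equilibrium measures $\mu_i \neq \sigma$ of energy $\kappa$ with $\int |x|^{q_i} \, d\mu_i \leq 1$.

A subsequence converges weakly, with convergent first moments, to a probability measure on $B$. The function $k(|x-y|)+|x|+|y|$ is lower semicontinuous and bounded below, and so the limit has energy at most $\kappa$. By uniqueness, the limit is $\sigma$. If points $x_i \in \supp \mu_i$ converge to $x$ along a subsequence, then lower semicontinuity similarly gives
\[
U^\sigma(x) \leq \liminf U^{\mu_i}(x_i) \leq \kappa .
\]
But $U^\sigma>\kappa$ in the open unit ball. Therefore $t=\log |x| \geq -\e_i$ on $\supp \mu_i$, for some positive $\e_i \to 0$.

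The elementary inequality $e^y \geq 1+y+y^2/(2+\max(0,-y))$, applied with $y=q_i t$, now gives
\[
0 \geq \int \frac{e^{q_i t}-1}{q_i} \, d\mu_i \geq \int t \, d\mu_i + \frac{1}{2/q_i+\e_i} \int t^2 \, d\mu_i .
\]
For large $i$, comparison with Lemma~\ref{le:quadratic} forces $\int t^2 \, d\mu_i=0$. Then $\mu_i$ is supported on $\partial B$, and so $\mu_i=\sigma$. This contradiction proves the theorem. \qed

\appendix

\section{\bf Potential theoretic background} \label{sec:background}

\subsection*{Equilibrium measures and potentials}
Let $0 \leq p<n$ and let $K$ have positive capacity. For existence and uniqueness of the equilibrium measure $\mu$, see \cite[Lemma 4.1.3, Theorems 4.4.5 and 4.4.8]{BHS19}. Frostman's inequalities state that $U^\mu \leq E(K)$ on $\supp \mu$, and that $U^\mu \geq E(K)$ on $K$ outside a set of inner capacity zero \cite[\S 4.2]{BHS19}. Measures of finite energy do not charge such sets, and so $U^\mu=E(K)$ holds $\mu$-a.e.

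When $p \geq n-2$, the maximum principle gives $U^\mu \leq E(K)$ on all of $\Rn$. See \cite[Theorem 1.10]{L72} for $p>0$ and \cite[\S II.3]{ST97} for $p=0$.

\subsection*{The ball}
The equilibrium measures below are found in \cite[\S 4.6]{BHS19} and \cite[pp.~163--164]{L72}.

If $n-2<p<n$, then $\nu$ has density proportional to $(R^2-|x|^2)^{-(n-p)/2}$, and $U^\nu=E(B)$ at every point of $B$. Being lower semicontinuous and at most $E(B)$, this potential is continuous on $\Rn$.

If $0 \leq p<n-2$, then $\nu$ is uniform on $\partial B$. For all $-2<p<n-2$ we have $\Delta k(|x|)=-(n-2-p)|x|^{-p-2}<0$. Thus $U^\sigma$ is radial and superharmonic, with negative Laplacian off the sphere, and so it is strictly decreasing in $|x|$. In particular $k(C_{n,p})<U^\sigma(0)=0$, which means $C_{n,p}>1$.

In both cases $U^\nu<E(B)$ outside $B$, in the first case by \eqref{eq:green}.

\begin{lemma} \label{le:equality}
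Suppose $p \neq n-2$ and $\capp(K)=\capp(B)>0$. The following are equivalent: (a) $\mu$ is supported in $B$; (b) $\mu=\nu$; (c) $K \supset \supp \nu$ and $K \setminus B$ has inner $p$-capacity zero.
\end{lemma}

\begin{proof}
Since $I(\mu)=E(B)$, uniqueness shows that (a) implies (b). If (b) holds then $U^\mu<E(K)$ on $K \setminus B$, and (c) follows from Frostman's lower bound. If (c) holds then $\mu(K \setminus B)=0$, which is (a).
\end{proof}

\end{document}
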